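\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\area}{\operatorname{\texttt{area}}}
\newcommand{\dinv}{\operatorname{\texttt{dinv}}}
\newcommand{\inv}{\operatorname{\texttt{inv}}}
\newcommand{\sw}{\operatorname{\texttt{sw}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}

\title{Dinv, Area, and Joint Symmetry for Trapezoidal Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Armstrong, Loehr and Warrington attached a $q,t$-Catalan polynomial to every slope and every
endpoint, by recording the area of a lattice path and the area of its image under the sweep map.
They conjectured that all these polynomials are symmetric in $q$ and $t$. The shuffle theorems give
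this when the paths fill a triangle, but in general the paths fill a trapezoid.

We prove the conjecture in full, together with an analogue for labelled paths, by: i) closing a
trapezoidal path with one extra arrow, which turns the area of its sweep image into a dinv
statistic; ii) evaluating the dinv-area sum as an integral; iii) showing that the symmetrized
integrand is unchanged when $q$ and $t$ are exchanged. The first step rests on the red dinv of
Xin and Zhang for $\vec k$-Dyck paths.
\end{abstract}

\maketitle

\noindent
{\small\emph{Mathematics subject classification}: Primary 05A19; Secondary 05E05.}

\noindent
{\small\emph{Keywords}: $q,t$-Catalan numbers; sweep map; joint symmetry; trapezoidal paths.}

\section{Introduction}

The $q,t$-Catalan polynomial of Garsia and Haiman \cite{GH} is visibly symmetric in $q$ and $t$.
By a theorem of Garsia and Haglund \cite{GHag}, it also counts Dyck paths by their area and by the
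area of their image under the zeta map. In this form the symmetry is hard to see.
Armstrong, Loehr and Warrington \cite{ALW} recognized the zeta map as a sorting procedure, the sweep
map, which makes sense for any slope and any endpoint. This led them to the following family.

Fix integers $r,s$ and $a,b\ge0$. Let $w$ be a word with $a$ letters $N$, each of weight $r$, and $b$
letters $E$, each of weight $s$. The \emph{level} of a letter is the total weight of the word up to
and including that letter. We call $w$ a \emph{Dyck word} if no level is negative. Its sweep image
$\sw(w)$ lists the letters by decreasing level, reading from right to left within a level. Let
$\inv(w)$ be the number of pairs in which an $E$ precedes an $N$. (In \cite{ALW} the map is called
$\mathrm{sw}^-_{r,s}$ and the statistic is called area.) Put
$$C_{r,s,a,b}(q,t)=\sum_{w\text{ Dyck}}q^{\inv(w)}\,t^{\inv(\sw(w))}.$$

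\begin{conj}[Joint symmetry {\cite[Section 6]{ALW}}]\label{c-ALW}
For all $r,s\in\ZZ$ and all $a,b\ge0$, we have $C_{r,s,a,b}(q,t)=C_{r,s,a,b}(t,q)$.
\end{conj}

The essential case is $r>0>s$. The Dyck words are then the lattice paths from $(0,0)$ to $(b,a)$
that stay weakly above a line through the origin, and they fill a trapezoid. Thomas and Williams
\cite{TW} proved that the sweep map is bijective, which gives the weaker identity
$C_{r,s,a,b}(q,1)=C_{r,s,a,b}(1,q)$. When $(b,a)$ lies on the line, the conjecture follows from the
shuffle theorems of Carlsson--Mellit \cite{CM} and Mellit \cite{Mellit}. For ordinary Dyck paths
there are now combinatorial proofs as well \cite{BHLY,Hawkes}. The strongest earlier result we know
of is the theorem of Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS} on paths under any line.
It applies when $(b,a)$ is so close to the line that the trapezoid contains the same paths as a
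triangle. For a given slope and a given $b$, this leaves out all but finitely many $a$. Trapezoids
of integer slope go back to Loehr \cite{Loehr}, who had already asked for their joint symmetry.

Our objective is to prove Conjecture \ref{c-ALW} for all slopes and endpoints, and to lift it to
labelled paths. The starting point is an idea of Xin and Zhang \cite{XZ}, who built on the visual
proof of Garsia and Xin \cite{GX}. For closed paths whose up steps have different integer lengths,
they showed that dinv still sweeps to area once a correction, the \emph{red dinv}, is added for each
up step that fits inside another. We close a trapezoidal path by one extra up step and allow real
lengths. The red dinv is then exactly what distinguishes a trapezoid from a triangle, and it
determines the new kernel of Lemma \ref{l-long}.

Two further tools are borrowed. We pass from paths to an integral by nonsymmetric Hall--Littlewood
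polynomials and their Cauchy kernel, following the strategy of \cite{BHMPS}. The use of real
exponents there is in the spirit of \cite{SSV}. We compare two integrands by wheel conditions and
degree bounds, a method that comes from shuffle algebras \cite{FHHSY,Negut}. The shape of the
integrand was suggested by the quiver of Nakajima and Yoshioka \cite{NY} for the blown-up plane.
No geometry is used, however. Apart from the braid relations for the Demazure--Lusztig operators,
everything we need is proved below.

\subsection{The sweep map and trapezoidal paths}
It is convenient to work with an irrational slope, so that there are no ties. We return to integers
$r,s$ in Section \ref{s-symmetry}. Fix an irrational $m>0$ and positive integers $n,a$ with
$\kappa:=a-nm>0$. We use three models.

Model 1: Lattice paths. A \emph{trapezoidal path} $D$ goes from $(0,0)$ to $(n,a)$ by unit north and
east steps and stays weakly above the line of slope $m$ through the origin. The \emph{rank} of a
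lattice point $(i,j)$ is $j-im$.

Model 2: Words. We read $D$ as a word in $N$ and $E$, with weights $1$ and $-m$. The level of a letter
is the rank of the endpoint of its step. The word $\sw(D)$ and the statistic $\inv$ are defined as
above.

Model 3: Arrows. We traverse $D$ backwards and plot the ranks. An east step becomes a \emph{red
arrow} going up by $m$, and a north step becomes a \emph{blue arrow} going down by $1$. In front we
place an extra red arrow $S_0$ from $0$ up to $\kappa$, called the \emph{long arrow}. The result is a
$\vec k$-Dyck path in the sense of \cite{XZ}, except that $\vec k=(\kappa,m,\dots,m)$ has real entries.

Let $S_0,\dots,S_n$ be the red arrows from left to right. The blue arrows that immediately follow
$S_i$ form the $i$-th \emph{run}, which may be empty. It descends from a rank $\eta_i$ to a rank
$\xi_i$, and we identify it with the closed interval $[\xi_i,\eta_i]$. Thus
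\begin{equation}\label{e-eta}
\xi_n=0,\qquad \eta_0=\kappa,\qquad \eta_i=\xi_{i-1}+m\quad(1\le i\le n).
\end{equation}
Trapezoidal paths correspond to the vectors $(\xi_0,\dots,\xi_{n-1})$ of positive numbers with
$\xi_i\equiv-(n-i)m\pmod{\ZZ}$ and $\xi_i\le\eta_i$ for all $i$. Ranks in different runs never
differ by an integer.

For instance, take $n=3$, $a=4$, $m$ slightly below $0.6$, and $D=NNEEENN$. To one decimal place,
the levels are $1,\,2,\,1.4,\,0.8,\,0.2,\,1.2,\,2.2$, so $\sw(D)=NNENNEE$. In Model 3 we have
$\xi=(0.2,\,0.8,\,1.4,\,0)$ and $\eta=(2.2,\,0.8,\,1.4,\,2)$.

The rest of the paper is arranged as follows. Section \ref{s-define} introduces the statistics and
states the results, the main one being Theorem \ref{t-main}. Section \ref{s-dinv} shows that dinv
sweeps to area, Section \ref{s-integral} proves the integral formula, and Section \ref{s-symmetry}
deduces the symmetry. Section \ref{s-summary} is a summary.

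\section{Area and dinv for trapezoidal paths}\label{s-define}

We write $\chi(A)$ for the truth value of a statement $A$, and
$$c_i=\lceil im\rceil,\qquad \tau=\sum_{j=1}^n(a-c_j),\qquad \phi(v)=\max(0,\lfloor v\rfloor).$$

\subsection{The area statistic}
The area is obtained from the starting ranks of the red arrows:
$$\area(D)=\sum_{i=0}^{n-1}\lfloor\xi_i\rfloor .$$
If the $j$-th east step of $D$ has height $h$, then it contributes $h-c_j$ to $\area(D)$ and $a-h$ to
$\inv(D)$. Hence
\begin{equation}\label{e-area}
\area(D)=\tau-\inv(D).
\end{equation}

\subsection{The dinv statistic}
As in \cite{XZ}, $\dinv(D)$ is the sum of two parts.
\begin{enumerate}
\item The \emph{sweep dinv} is the number of pairs $(W,S)$, where $W$ is a blue arrow, $S$ is a red
arrow to the right of $W$, and their ranges of ranks overlap in an interval of positive length.
\item The \emph{red dinv} is $\sum_{i=1}^n\phi(\kappa-\eta_i)$. Thus a red arrow whose range lies
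inside that of the long arrow contributes the distance between their tips, rounded down.
\end{enumerate}
In our example $\tau=7$ and $\area(D)=1$. The sweep dinv is $4$ and the red dinv is $1$.

\begin{theo}\label{t-sweep}
For every trapezoidal path $D$, we have $\dinv(D)=\tau-\inv(\sw(D))$.
\end{theo}

\subsection{Labelled paths}
A \emph{labelled path} $P$ is a path $D$ with a positive integer on each north step, such that the
labels strictly increase going up each column. In Model 3 the labels increase with the rank within
each run. Let $W$ be a blue arrow with label $k$. Consider a later run that does not contain the label
$k$, and its unique vertex that lies above all its labels smaller than $k$ and below all its labels
larger than $k$. We say that $W$ \emph{hits} this run if the rank of that vertex lies in the range of
$W$. Let $\dinv(P)$ be the number of hits plus the red dinv of $D$, and put
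$$\mathcal P(X;q,t)=\sum_Pq^{\area(D)}\,t^{\dinv(P)}\prod_kX_k^{\#\{\text{labels of $P$ equal to }k\}}.$$

\subsection{The $q,t$-symmetry}
\begin{theo}\label{t-main}
Conjecture \ref{c-ALW} is true. Moreover, for all $m,n,a$ as above, $\mathcal P(X;q,t)$ is a symmetric
function of $X$ and $\mathcal P(X;q,t)=\mathcal P(X;t,q)$.
\end{theo}

For example, write $[k]=q^{k-1}+q^{k-2}t+\dots+t^{k-1}$. Then
$$C_{5,-3,4,3}(q,t)=[8]+q^2t^2[5]+q^3t^3[3].$$
Here the sixteen paths correspond to the subdiagrams of $(3,2,2)$, a shape that no line cuts out.

The proof goes through an integral. Let $0<|q|,|t|<\frac12$. We use variables $x_i$ $(0\le i\le n)$
and $y_j$ $(1\le j\le n)$, and $\oint$ denotes the average over the circles $|x_i|=1$ and
$|y_j|=\frac12$. A subscript on $\oint$ restricts the averaging to one family of variables. Put
$$M=\prod_{i=0}^nx_i^{c_i+c_{n-i}-a}\prod_{j=1}^ny_j^{a-c_j-c_{n+1-j}}.$$
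For a symmetric polynomial $F(x_0,\dots,x_n)$ that is homogeneous of degree $a$, define
\begin{equation}\label{e-I}
I[F]=\oint F\,M\,
\frac{(1-t)^n\prod_{i<i'}(1-x_i/x_{i'})\prod_{j<j'}(1-y_j/y_{j'})\prod_{i<j-1}(1-qtx_i/y_j)}
{\prod_{i<j}(1-qx_i/y_j)\prod_{i\le j}(1-tx_i/y_j)\prod_{i\ge j}(1-y_j/x_i)} .
\end{equation}
As usual, $h_d$ and $e_d$ denote the complete and elementary symmetric polynomials.

\begin{theo}\label{t-integral}
We have $\sum_Dq^{\area(D)}t^{\dinv(D)}=I[h_a]$. If $\mu_1+\mu_2+\dots=a$, then the coefficient of
$X_1^{\mu_1}X_2^{\mu_2}\cdots$ in $\mathcal P(X;q,t)$ is $I[e_{\mu_1}e_{\mu_2}\cdots]$.
\end{theo}

\section{Proof that dinv sweeps to area}\label{s-dinv}

Suppose that all $\eta_i-\xi_i$ are nonnegative integers and that no $\xi_i-\xi_j$ with $i\ne j$ is an
integer. Cut each interval $[\xi_i,\eta_i]$ into unit \emph{cells}, and define
$$c(\xi,\eta)=\sum_{i<j}\#\{\text{cells of $[\xi_i,\eta_i]$ that meet $[\xi_j,\eta_j]$}\}.$$
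For a path, the cells are the blue arrows. The following form of the zero-row-count property
\cite{GX,XZ} lets us replace red arrows by runs.

\begin{prop}\label{p-row}
The sweep dinv of $D$ equals $c(\xi,\eta)$.
\end{prop}

\begin{proof}
Let $W=[\beta,\beta+1]$ be a blue arrow in run $i$, and let $j>i$. The indicator that $W$ overlaps
$S_j$ is $\chi(\eta_j>\beta)-\chi(\xi_{j-1}>\beta+1)$. The indicator that $W$ meets run $j$ is
$\chi(\eta_j>\beta)-\chi(\xi_j>\beta+1)$. Summed over $j>i$, their difference telescopes to
$\chi(\xi_n>\beta+1)-\chi(\xi_i>\beta+1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sweep}]
The levels of the letters $E$ are $\xi_0,\dots,\xi_{n-1}$, and the level of a letter $N$ is the top of
its blue arrow. So $\inv(\sw(D))$ counts the pairs $(j,W)$ in which the blue arrow $W$ lies entirely
below $\xi_j$. We may include $j=n$, since nothing lies below $0$, and $W$ is never in run $j$.

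Fix $i<j$. The contribution of runs $i$ and $j$ to $\inv(\sw(D))+c(\xi,\eta)$ has two parts. The first
counts the arrows of run $i$ that lie below run $j$ or meet it, that is, those that are not entirely
above $\eta_j$. There are
$$(\eta_i-\xi_i)-\phi(\eta_i-\eta_j)+\phi(\xi_i-\eta_j)$$
of these. The second counts the arrows of run $j$ entirely below $\xi_i$, and there are
$\phi(\xi_i-\xi_j)-\phi(\xi_i-\eta_j)$ of these. Therefore
$$\inv(\sw(D))+c(\xi,\eta)=\sum_i(n-i)(\eta_i-\xi_i)
+\sum_{i<j}\bigl(\phi(\xi_i-\xi_j)-\phi(\eta_i-\eta_j)\bigr).$$
The first sum is $\inv(D)$. By \eqref{e-eta}, we have $\xi_i-\xi_j=\eta_{i+1}-\eta_{j+1}$ for $j<n$. So
the second sum collapses to $\sum_{i<n}\phi(\xi_i)-\sum_{j\ge1}\phi(\kappa-\eta_j)$, which is
$\area(D)$ minus the red dinv. Now apply \eqref{e-area} and Proposition \ref{p-row}.
\end{proof}

\section{Proof of the integral formula}\label{s-integral}

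We realize the sum over paths as the trace of an operator, and compute this trace in two bases.

\subsection{A basis indexed by real vectors}
Call a real vector \emph{generic} if no two of its entries differ by an integer. Let $s_k$ exchange
positions $k$ and $k+1$, and write $v=x_k/x_{k+1}$. On the span of the formal monomials $x^\xi$ with
$\xi$ generic, define
\begin{equation}\label{e-sigma}
\sigma_kx^\xi=x^{s_k\xi}\,\frac{1-tv-(1-t)v^{\lceil\xi_k-\xi_{k+1}\rceil}}{1-v}.
\end{equation}
On Laurent polynomials we have the Demazure--Lusztig operators
$$T_kf=\frac{(1-tv)s_kf-(1-t)vf}{1-v},$$
which satisfy the braid relations (see, e.g., \cite{BHMPS,CM}). Let $\Lambda_k$ be the ring of Laurent
polynomials symmetric in $x_k$ and $x_{k+1}$. The operator $T_k$ is $\Lambda_k$-linear. It acts by $1$
on $\Lambda_k$ and by $-t$ on $(x_{k+1}-tx_k)\Lambda_k$, and these two spaces span all Laurent
polynomials. In particular $tT_k^{-1}=T_k+t-1$. If $\theta$ is generic with
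$|\theta_k-\theta_{k+1}|<1$, and $f$ is a Laurent polynomial, then \eqref{e-sigma} gives
\begin{equation}\label{e-sigmaT}
\sigma_k(x^\theta f)=x^{s_k\theta}\cdot
\begin{cases}T_kf,&\theta_k>\theta_{k+1},\\ tT_k^{-1}f,&\theta_k<\theta_{k+1}.\end{cases}
\end{equation}
Take all $\theta_i$ in $[0,1)$. Then \eqref{e-sigmaT} shows that $\sigma_k^2=t$ and that the $\sigma_k$
satisfy the braid relations. Indeed, at each crossing the strand with the larger $\theta_i$ passes
on top. So the two sides of a braid relation give the same braid, with the same number of negative
crossings.

We may therefore define $E_\xi$ for all generic $\xi$ by setting $E_\xi=x^\xi$ when $\xi$ is
decreasing, and
\begin{equation}\label{e-E}
\sigma_kE_\xi=t^{\chi(\xi_k<\xi_{k+1})}E_{s_k\xi}.
\end{equation}
Up to conventions, these are the twisted nonsymmetric Hall--Littlewood polynomials of \cite{BHMPS}.

\begin{prop}\label{p-E}
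\begin{enumerate}
\item[(a)] Adding a real number $\gamma$ to all entries of $\xi$ multiplies $E_\xi$ by
$\prod_ix_i^\gamma$.
\item[(b)] If $\xi_j-\xi_i<1$ for all $i<j$, then $E_\xi=x^\xi$.
\item[(c)] If all entries of $\xi$ are positive and $(\xi,0)$ is generic, then $E_{(\xi,0)}=E_\xi$.
\item[(d)] Let $\theta$ be generic with entries in $(0,1)$. The $E_\xi$ for which $\xi-\theta$ has
nonnegative integer entries form a homogeneous basis of $x^\theta\,\mathbb C[x]$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because \eqref{e-sigma} involves only differences of entries. In (b), sorting $\xi$
only exchanges entries at distance less than $1$, and $\sigma_kx^\zeta=x^{s_k\zeta}$ when
$0<\zeta_k-\zeta_{k+1}<1$. In (c), sorting does not move the last entry.

For (d), note that $\sigma_kx^\zeta$ is $t^{\chi(\zeta_k<\zeta_{k+1})}x^{s_k\zeta}$ plus a combination
of monomials whose exponents lie strictly between $\zeta$ and $s_k\zeta$. All its exponents are
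congruent to $s_k\zeta$ modulo integers. So $E_\xi$ is $x^\xi$ plus a combination of monomials whose
exponents are congruent to $\xi$ and are non-extreme points of the convex hull of the permutations of
$\xi$. Such exponents have positive entries, the same sum as $\xi$, and smaller Euclidean norm.
\end{proof}

\subsection{The trace}
We need three operators. The first one creates the blue arrows, the second keeps the path above the
line, and the third accounts for the long arrow. Let $\mathbf 1_S$ be the indicator vector of a
set $S$.

\begin{lem}\label{l-pieri}
For generic $\xi$ we have
\begin{align}
e_dE_\xi&=\sum_{|S|=d}t^{\#\{i<j\,:\ i\in S,\ j\notin S,\ 0<\xi_j-\xi_i<1\}}E_{\xi+\mathbf 1_S},
\label{e-e}\\
h_dE_\xi&=\sum_\eta t^{c(\xi,\eta)}E_\eta,\label{e-h}
\end{align}
where $\eta-\xi$ runs over the vectors of nonnegative integers with sum $d$.
\end{lem}

For generic $\theta\in(0,1)^n$ and a Laurent polynomial $f(y_1,\dots,y_n)$, define
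$$\CC(y^\theta f)=z^\theta\oint_yf(y)\,C(z,y),\qquad
C(z,y)=\frac{\prod_{i<j}(1-tz_i/y_j)}{\prod_{i\le j}(1-z_i/y_j)}
\prod_{j<j'}\frac{1-y_j/y_{j'}}{1-ty_j/y_{j'}},$$
where $z=(z_1,\dots,z_n)$ and $|z_i|<\frac12$. The next lemma is a form of the Cauchy identity of
\cite{BHMPS}.

\begin{lem}\label{l-cauchy}
If all entries of $\xi$ are positive, then $\CC E_\xi=E_\xi(z)$. If some entry is negative, then
$\CC E_\xi=0$.
\end{lem}

For generic $\theta=(0,\theta_1,\dots,\theta_n)$ with $\theta_1,\dots,\theta_n\in(-1,0)$, and a Laurent
polynomial $f(x_0,\dots,x_n)$, define
\begin{gather*}
\DD(x^\theta f)=y_1^{\theta_1}\cdots y_n^{\theta_n}\oint_xf(x)\,K(x,y),\\
K(x,y)=\frac{(1-t)^n\prod_{i<i'}(1-x_i/x_{i'})\prod_{j<j'}(1-ty_j/y_{j'})}
{\prod_{i\le j}(1-tx_i/y_j)\prod_{i\ge j}(1-y_j/x_i)},
\end{gather*}
where $|t|<|y_j|<1$.

\begin{lem}\label{l-long}
If $\eta=(\eta_0,\dots,\eta_n)$ is generic and $\eta_0\in\ZZ$, then
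$$\DD E_\eta=\chi(\eta_0=0)\;t^{\sum_{i\ge1}\phi(-\eta_i)}\,E_{(\eta_1,\dots,\eta_n)}(y).$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{t-integral}]
Let $\theta_i=c_{n-i}-(n-i)m$. Then $\theta_n=0$, and $0<\theta_i<1$ for $i<n$. On the graded space
$V=x^\theta\,\mathbb C[x_0,\dots,x_{n-1}]$, define
$$\Phi(g)=\CC\Bigl[(y_1\cdots y_n)^{\kappa-m}\,\DD\bigl((x_0\cdots x_n)^{-\kappa}\,F\,g\bigr)\Bigr],$$
where the output variables $z_1,\dots,z_n$ are renamed $x_0,\dots,x_{n-1}$.

First use the basis $E_\xi$ of $V$, where $\xi=(\xi_0,\dots,\xi_{n-1})$. Write
$F\,E_{(\xi,0)}=\sum_\eta F_{\xi\eta}E_\eta$. By Proposition \ref{p-E} and Lemmas \ref{l-cauchy} and
\ref{l-long},
$$\Phi(E_\xi)=\sum_{\substack{\eta_0=\kappa\\ \eta_1,\dots,\eta_n>m}}F_{\xi\eta}\;
t^{\sum_{i\ge1}\phi(\kappa-\eta_i)}\,E_{(\eta_1-m,\dots,\eta_n-m)}.$$
Since $F$ has degree $a=\kappa+nm$, the operator $\Phi$ preserves degrees. Its diagonal entry at
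$\xi$ comes from the vector $\eta$ in \eqref{e-eta}. Give $E_\xi$ the degree
$\sum_i\lfloor\xi_i\rfloor$, and consider the trace of $q^{\deg}\Phi$.

If $F=h_a$, then by \eqref{e-h} and Proposition \ref{p-row} the diagonal entry is $t^{\dinv(D)}$ when
$\xi$ encodes a path $D$, and is $0$ otherwise. So the trace is $\sum_Dq^{\area(D)}t^{\dinv(D)}$.
If $F=e_{\mu_1}e_{\mu_2}\cdots$, we apply \eqref{e-e} once for each factor, and the $k$-th application
puts a blue arrow labelled $k$ on top of each run in $S$. The exponent of $t$ in that application is
the number of hits made by these arrows. So the trace is the coefficient of
$X_1^{\mu_1}X_2^{\mu_2}\cdots$ in $\mathcal P$.

Now use the monomial basis. We have
\begin{align*}
\theta_i-\kappa&=(c_i+c_{n-i}-a)+(im-c_i),\\
(jm-c_j)+\kappa-m&=(a-c_j-c_{n+1-j})+\theta_{j-1}.
\end{align*}
Here $im-c_i$ is $0$ for $i=0$ and lies in $(-1,0)$ for $i\geq1$. The definitions of $\DD$ and $\CC$
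therefore show that $\Phi$ sends $x^\theta f$ to $x^\theta$ times the polynomial
$\oint f\,F\,M\,K\,C(z,y)$, with $z$ renamed as before. Expand
$C(z,y)=\sum_\lambda z^\lambda C_\lambda(y)$. Then the trace equals
$$\sum_\lambda q^{|\lambda|}\oint x_0^{\lambda_1}\cdots x_{n-1}^{\lambda_n}\,F\,M\,K\,C_\lambda(y)
=\oint F\,M\,K\,C\bigl((qx_0,\dots,qx_{n-1}),y\bigr).$$
The series converges uniformly because $|q|<\frac12$. The factors $1-ty_j/y_{j'}$ cancel, and what
remains is \eqref{e-I}.
\end{proof}

\subsection{Proofs of the three lemmas}

\begin{proof}[Proof of Lemma \ref{l-pieri}]
For decreasing $\xi$, formula \eqref{e-e} follows from Proposition \ref{p-E}(b). Suppose that it holds
for some $\xi$ with $\xi_k>\xi_{k+1}$, and apply $\sigma_k$, which commutes with $e_d$. By \eqref{e-E},
the term indexed by $S$ gains a factor $t$ exactly when $k+1\in S$, $k\notin S$ and
$\xi_k-\xi_{k+1}<1$. This is the one additional pair counted in \eqref{e-e} for $s_k\xi$. Hence
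\eqref{e-e} holds for all $\xi$.

The $h_d$ are determined by $\sum_k(-1)^ke_kh_{d-k}=0$ for $d>0$. So for \eqref{e-h} it suffices to
show that, whenever $A=\{i:\eta_i>\xi_i\}$ is nonempty,
\begin{equation}\label{e-cancel}
\sum_{S\subseteq A}(-1)^{|S|}\,t^{c(\xi,\eta-\mathbf 1_S)+u(S)}=0,
\end{equation}
where $u(S)=\#\{i<j:i\in S,\ j\notin S,\ \eta_i-1<\eta_j<\eta_i\}$. We compare the exponent with
$c(\xi,\eta)$ for one pair $i<j$ at a time.

Case 1: $\eta_i<\eta_j$. Lowering $\eta_j$ by $1$ has no effect. Lowering $\eta_i$ by $1$ loses one cell
if $\xi_j<\eta_i$. The pair does not contribute to $u(S)$.

Case 2: $\eta_j<\eta_i$. If $j\in S$, we lose only the cell containing $\eta_j$, and this cell exists
if and only if $\xi_i<\eta_j$. If $j\notin S$ and $i\in S$, we lose the top cell exactly when it
contains $\eta_j$, and $u(S)$ restores this loss.

Thus the exponent is $c(\xi,\eta)-\sum_{i\in S}N_i$, where $N_i=\#\{j:\xi_j<\eta_i<\eta_j\}$. The sum
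in \eqref{e-cancel} is then $t^{c(\xi,\eta)}\prod_{i\in A}(1-t^{-N_i})$. It vanishes because $N_i=0$
for the $i\in A$ with the largest $\eta_i$.
\end{proof}

The other two proofs use a computation in two variables. For a function $g$ of $v_1,v_2$, let
$$\pi_v[g]=\frac{v_1g(v_1,v_2)-v_2g(v_2,v_1)}{v_1-v_2}.$$
This operator is linear over symmetric functions, with $\pi_v[1]=1$ and $\pi_v[v_2]=0$. Suppose that
$G$ is symmetric in $v_1,v_2$ and that both variables run over the same circle. Exchanging them gives
\begin{equation}\label{e-pi}
\oint(1-v_1/v_2)\,g\,G=\oint(1-v_1/v_2)\,\pi_v[g]\,G.
\end{equation}
Put $Q(x,y)=1+t-t(x_1+x_2)(y_1^{-1}+y_2^{-1})+t(1+t)x_1x_2/(y_1y_2)$, which is symmetric in each pair
of variables. Direct expansion gives
\begin{align}
\pi_y\bigl[(1-ty_2/y_1)(1-tz_1/y_2)(1-z_2/y_1)\bigr]&=Q(z,y),\label{e-p1}\\
\pi_y\bigl[y_2(1-tz_1/y_2)(1-z_2/y_1)\bigr]&=z_2-tz_1,\label{e-p2}\\
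\pi_x\bigl[(1-tx_2/y_1)(1-y_2/x_1)\bigr]&=1-ty_2/y_1,\label{e-p3}\\
\pi_x\bigl[(x_2-tx_1)(1-tx_2/y_1)(1-y_2/x_1)\bigr]&=y_2\,Q(x,y).\label{e-p4}
\end{align}

\begin{proof}[Proof of Lemma \ref{l-cauchy}]
Let $f$ be a polynomial. As a function of $y_1$, the integrand has only the pole $y_1=z_1$ inside the
circle. At $y_1=z_1$, all the other factors that involve $z_1$ or $y_1$ cancel. Repeating this for
$y_2,\dots,y_n$ gives $\oint_yf\,C=f(z)$, which proves the first statement.

Next, $C(z,y)$ is the product of
$$(1-y_k/y_{k+1})(1-ty_{k+1}/y_k)(1-tz_k/y_{k+1})(1-z_{k+1}/y_k)$$
and a function that is symmetric in $y_k,y_{k+1}$ and in $z_k,z_{k+1}$. By \eqref{e-pi}, \eqref{e-p1}
and \eqref{e-p2}, the map $f\mapsto\oint_yf\,C$ sends each of the two eigenspaces of $T_k$ to the
eigenspace with the same eigenvalue. So it commutes with $T_k$, and by \eqref{e-sigmaT} the operator
$\CC$ commutes with $\sigma_k$.

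It remains to treat a decreasing $\xi$ with $\xi_n<0$. In this case the integrand is a negative power
of $y_n$ times a power series in $1/y_n$, so its average is $0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-long}]
For $k\ge1$, the kernel $K$ is the product of
$$(1-x_k/x_{k+1})(1-ty_k/y_{k+1})(1-tx_{k+1}/y_k)(1-y_{k+1}/x_k)$$
and a function that is symmetric in $x_k,x_{k+1}$ and in $y_k,y_{k+1}$. As in the previous proof,
\eqref{e-p3} and \eqref{e-p4} show that $\DD$ commutes with $\sigma_k$. We may therefore assume that
$\eta_1>\dots>\eta_n$. Then $E_\eta=\sigma_0\sigma_1\cdots\sigma_{p-1}x^\zeta$, where $\zeta$ is the
decreasing rearrangement of $\eta$ and $\zeta_p=\eta_0$.

Step 1: moving the distinguished position. For $0\le p\le n$, set $\ell(j)=j-1$ if $j\le p$ and
$\ell(j)=j$ if $j>p$. Let $K_p$ have the same numerator as $K$ and the denominator
$$\prod_{i\le\ell(j)}(1-tx_i/y_j)\prod_{i\ge\ell(j)}(1-y_j/x_i).$$
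Let $\theta$ be generic, with $\theta_p=0$, with $\theta_i\in(0,1)$ for $i<p$, and with
$\theta_i\in(-1,0)$ for $i>p$. Define
$\DD_p(x^\theta f)=\prod_jy_j^{\theta_{\ell(j)}}\oint_xfK_p$. Thus $\DD_0=\DD$. We claim that
$\DD_p\sigma_p=\DD_{p+1}$.

Write $y=y_{p+1}$. There is a function $G$, symmetric in $x_p,x_{p+1}$, such that
$$K_p=G\,(1-x_p/x_{p+1})(1-y/x_p),\qquad K_{p+1}=G\,(1-x_p/x_{p+1})(1-tx_{p+1}/y).$$
Let $x^\theta f$ be in the domain of $\DD_{p+1}$. By \eqref{e-sigmaT} we have
$\sigma_p(x^\theta f)=x^{\theta'}x_{p+1}T_pf$, where $\theta'$ differs from $\theta$ only in
$\theta'_p=0$ and $\theta'_{p+1}=\theta_p-1$. By \eqref{e-pi}, the claim reduces to
$$\pi\bigl[x_{p+1}(T_pf)(1-y/x_p)\bigr]=y\,\pi\bigl[f\,(1-tx_{p+1}/y)\bigr],$$
where $\pi$ acts on $x_p,x_{p+1}$. Both sides are $\Lambda_p$-linear in $f$. Both equal $y$ for $f=1$,
and both equal $tx_px_{p+1}$ for $f=x_{p+1}$. Since $1$ and $x_{p+1}$ form a $\Lambda_p$-basis, the
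claim follows. Hence $\DD E_\eta=\DD_px^\zeta$.

Step 2: evaluating on a monomial. Write $\zeta=\theta+\lambda$, with $\theta$ as in Step 1 and
$\lambda$ integral. We integrate out variables from the two ends.

Suppose that $\zeta_0>0$. If $p=0$, then $\lambda_0>0$ and $K_p$ is holomorphic for $|x_0|\le1$, so the
integral is $0$. If $p>0$, then $\lambda_0\ge0$ and the only pole inside the circle is $x_0=y_1$. Its
residue is $y_1^{\lambda_0}$ times the kernel $K_{p-1}$ in the remaining variables, since all other
factors involving $x_0$ or $y_1$ cancel against each other and one factor $1-t$.

Suppose that $\zeta_n<0$. If $p=n$, then $\lambda_n<0$ and $K_p$ is a power series in $1/x_n$, so the
integral is $0$. If $p<n$, then $\lambda_n\le0$ and the only pole outside the circle is $x_n=y_n/t$.
After the same kind of cancellation, it contributes $(y_n/t)^{\lambda_n}$ times the kernel $K_p$ in
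the remaining variables. Note that $-\lambda_n=\phi(-\zeta_n)$.

If $\zeta_p>0$, we remove $x_0,\dots,x_{p-1}$ in turn and then obtain $0$. If $\zeta_p<0$, we remove
$x_n,\dots,x_{p+1}$ in turn and again obtain $0$. If $\zeta_p=0$, we remove all of these variables and
obtain $t^{\sum_{i\ge1}\phi(-\eta_i)}y_1^{\eta_1}\cdots y_n^{\eta_n}$, as required.
\end{proof}

\section{Proof of the $q,t$-symmetry}\label{s-symmetry}

The integrand of \eqref{e-I} is not symmetric in $q$ and $t$, so we average it over the permutations of
the variables. Put
\begin{multline*}
\rho_{q,t}=(1-t)^n\prod_{j=1}^n\Bigl(\frac{x_{j-1}}{y_j}\Bigr)^{c_{n+1-j}}
\Bigl(\frac{x_j}{y_j}\Bigr)^{c_j}\\
\times\frac{\prod_{i\ge j}(1-qx_i/y_j)\prod_{i>j}(1-tx_i/y_j)\prod_{i<j}(1-y_j/x_i)
\prod_{i<j-1}(1-qtx_i/y_j)}{\prod_{i<i'}(1-x_{i'}/x_i)\prod_{j<j'}(1-y_{j'}/y_j)}.
\end{multline*}
Let $R_{q,t}$ be the sum of the images of $\rho_{q,t}$ under all permutations of the $x_i$ and all
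permutations of the $y_j$. It is an antisymmetrization divided by two Vandermonde determinants. So it
is a Laurent polynomial, symmetric in each family of variables and homogeneous of degree $0$. From
\eqref{e-I} we get
\begin{equation}\label{e-Isym}
I[F]=\frac1{n!\,(n+1)!}\oint F\,R_{q,t}\,\frac{(y_1\cdots y_n)^a}{(x_0\cdots x_n)^a}\,
\frac{\prod_{i\ne i'}(1-x_i/x_{i'})\prod_{j\ne j'}(1-y_j/y_{j'})}
{\prod_{i,j}(1-qx_i/y_j)(1-tx_i/y_j)(1-y_j/x_i)} .
\end{equation}

\begin{prop}\label{p-R}
We have $R_{q,t}=R_{t,q}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t-main}]
By \eqref{e-Isym} and Proposition \ref{p-R}, the integral $I[F]$ is symmetric in $q$ and $t$ for each
$F$ with constant coefficients. Theorem \ref{t-integral} then gives both statements about
$\mathcal P$. Together with \eqref{e-area} and Theorem \ref{t-sweep}, it also shows that
\begin{equation}\label{e-final}
\sum_Dq^{\inv(D)}t^{\inv(\sw(D))}=(qt)^\tau\sum_Dq^{-\area(D)}t^{-\dinv(D)}
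\end{equation}
is symmetric in $q$ and $t$.

Let $r>0>s$. We may assume that $b\ge1$ and $ra+sb\ge0$, since otherwise $C_{r,s,a,b}$ is $1$ or $0$.
Take $n=b$, and take an irrational $m$ slightly smaller than $-s/r$. For lattice points in the
$b\times a$ rectangle, this perturbation preserves the nonnegativity of levels and all strict
inequalities between levels. It breaks each tie by making the point further to the right the higher
one. So $C_{r,s,a,b}$ is the polynomial \eqref{e-final}.

If $r<0<s$, exchanging the two letters gives
$C_{r,s,a,b}(q,t)=(qt)^{ab}C_{s,r,b,a}(q^{-1},t^{-1})$, and we are in the previous case.
If $r,s\ge0$, every word is a Dyck word and $\sw$ is the reversal, which is an involution.
If $r,s\le0$ and they are not both $0$, a Dyck word uses at most one of the two letters, so
$C_{r,s,a,b}$ is $1$ or $0$.
\end{proof}

We turn to Proposition \ref{p-R}. From now on $q$ and $t$ are indeterminates. A term of $R_{q,t}$
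corresponds to a placement of the variables at the positions $0,1,\dots,2n$, with the $x$'s at the
even positions. The term $\rho_{q,t}$ itself has the order $x_0,y_1,x_1,\dots,y_n,x_n$. For one variable
$x$ and one variable $y$, let $d(x,y)$ be the position of $y$ minus the position of $x$. The binomials
in the numerator that involve this pair are as follows.
\begin{equation}\label{e-table}
\begin{array}{c|cccc}
\text{factor}&1-qx/y&1-tx/y&1-y/x&1-qtx/y\\ \hline
\text{present if and only if}&d\le-1&d\le-3&d\ge1&d\ge3
\end{array}
\end{equation}
We show that $R_{q,t}-R_{t,q}$ has more zeros than its degree allows.

\begin{lem}\label{l-wheel}
Let $x,x'$ and $y,y'$ be four distinct variables, and let $\alpha\in\{q,t\}$. Both $R_{q,t}$ and
$R_{t,q}$ vanish when $y=x'=\alpha x$ and $y'=qtx$.
\end{lem}

\begin{proof}
The statement is symmetric in $q$ and $t$, so it suffices to treat $R_{q,t}$. No denominator vanishes
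under this substitution. Suppose that some term survives. Since $\{y/x,\,y'/x'\}=\{q,t\}$, table
\eqref{e-table} gives $d(x,y)+d(x',y')\ge1-1=0$. Since $y=x'$ and $y'=qtx$, it also gives
$d(x',y)+d(x,y')\le-1+1=0$. These two sums are equal, so all four bounds are attained. If $\alpha=q$,
then $d(x,y)=d(x,y')=1$. If $\alpha=t$, then $d(x,y)=d(x',y)=-1$. In either case two distinct variables
occupy the same position, which is impossible.
\end{proof}

\begin{lem}\label{l-chain}
The polynomials $R_{q,t}$ and $R_{t,q}$ agree when $x_i=q^iu$ and $y_j=q^ju$ for all $i,j$.
\end{lem}

\begin{proof}
Again no denominator vanishes. By \eqref{e-table}, a surviving term of either polynomial must place
$y_k$ before $x_k$, and must satisfy $d(x_{k-1},y_k)\ge-1$, for each $k\geq1$. In particular, position
$0$ holds $x_0$.

Suppose that positions $0,\dots,2j-2$ hold $x_0,y_1,\dots,x_{j-1}$. Position $2j$ holds some $x_k$ with
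$k\ge j$. As $y_k$ comes earlier, it must be at position $2j-1$. Then $x_{k-1}$ is at a position at most
$2j$, which forces $k=j$. By induction, only $\rho_{q,t}$ and $\rho_{t,q}$ can survive. They differ only
in that $\prod_j(1-t)(1-qx_j/y_j)$ is replaced by $\prod_j(1-q)(1-tx_j/y_j)$, and these products agree
when $x_j=y_j$.
\end{proof}

\begin{lem}\label{l-degree}
Let $A$ be a nonempty proper subset of the variables, consisting of $I$ of the $x$'s and $J$ of the
$y$'s. Put
$$I'=n+1-I,\qquad J'=n-J,\qquad L=2(IJ'+I'J)-II'-JJ'.$$
For every monomial of $R_{q,t}$ or $R_{t,q}$, the total degree in the variables of $A$ differs from
$(m+\frac12)(nI-(n+1)J)$ by less than $L/2$.
\end{lem}

\begin{proof}
Multiply the variables of $A$ by $u$. We bound the degree of $\rho_{q,t}$ as $u\to\infty$. The bound
will depend only on $I$ and $J$, so it applies to all terms of both polynomials.

Let $\epsilon$ be the indicator function of $A$. For a pair $(x_i,y_j)$, put
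$\delta=\epsilon(x_i)-\epsilon(y_j)$. By \eqref{e-table}, the binomials of this pair have degree
$$|\delta|+\chi(i\ge j)\,\delta-\chi(i\in\{j-1,j\})\,\chi(\delta=1).$$
A factor $1/(1-v'/v)$ coming from the denominator has degree
$-\frac12|\epsilon(v')-\epsilon(v)|-\frac12(\epsilon(v')-\epsilon(v))$. We collect these contributions
in three groups.

The absolute values add up to $IJ'+I'J-\frac12(II'+JJ')=L/2$.

In the linear terms, $\epsilon(x_i)$ has coefficient $i-\frac12\bigl(i-(n-i)\bigr)=\frac n2$, and
$\epsilon(y_j)$ has coefficient $-(n+1-j)-\frac12\bigl((j-1)-(n-j)\bigr)=-\frac{n+1}2$. So these terms
add up to $\frac12(nI-(n+1)J)$.

What remains comes from the adjacent pairs. Such a pair carries a monomial $(x/y)^{c_k}$, where $k=j$
for $(x_j,y_j)$ and $k=n+1-j$ for $(x_{j-1},y_j)$. Since $c_k-1<km<c_k$, its remaining contribution
satisfies
$$c_k\delta-\chi(\delta=1)\le km\,\delta,$$
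with strict inequality if $\delta\ne0$. Some adjacent pair has $\delta\neq0$, because $A$ is nonempty
and proper. The values of $k$ on the pairs containing a given $x_i$ add up to $n$, and those on the
pairs containing a given $y_j$ add up to $n+1$. So this group adds up to less than $m(nI-(n+1)J)$.

This proves the upper bound. The lower bound is the upper bound for the complement of $A$, since the
total degree is $0$ and $nI'-(n+1)J'=-(nI-(n+1)J)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-R}]
Suppose that $R=R_{q,t}-R_{t,q}$ is not zero. A \emph{chain} is a nonempty sequence of distinct
variables, taken alternately from the two families. To \emph{specialize} a chain, we set its first
variable equal to $u$, each $y$ equal to $q$ times the preceding $x$, and each $x$ equal to the
preceding $y$. Specializing a chain of length one does not kill $R$. Choose a longest chain $A$ whose
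specialization $\bar R$ is not zero. By Lemma \ref{l-chain} and the symmetry of $R$, the chain $A$ does
not contain all the variables. Define $I,J,I',J',L$ as in Lemma \ref{l-degree}.

Let $f_x$ and $f_y$ be the numbers of ends of $A$ in each family, where a chain of length one is
counted as having two ends. Then $f_x-f_y=2(I-J)$. Consider a variable $y'\notin A$. The polynomial
$\bar R$ vanishes at the following values of $y'$.
\begin{enumerate}
\item[i)] At $y'=ty$, for each $y$ in the interior of $A$. This is Lemma \ref{l-wheel} with $\alpha=q$,
applied to $y$, its two neighbours, and $y'$.
\item[ii)] At $y'=x$ if $A$ begins with $x$, and at $y'=qx$ if $A$ ends with $x$. These substitutions
specialize longer chains.
\end{enumerate}
These values are distinct multiples of $u$, and there are at least $(J-f_y)+f_x=2I-J$ of them.

Similarly, consider a variable $x'\notin A$. By Lemma \ref{l-wheel} with $\alpha=t$, the polynomial
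$\bar R$ vanishes at $x'=x/t$ for each $x$ in the interior of $A$. It also vanishes at $x'=y/q$ if $A$
begins with $y$, and at $x'=y$ if $A$ ends with $y$. This gives at least $(I-f_x)+f_y=2J-I$ distinct
values.

Therefore $\bar R$ is divisible by a product of at least
$$J'(2I-J)+I'(2J-I)=L$$
distinct factors of the form $v-\gamma u$, where $v\notin A$ and $\gamma$ is a nonzero scalar. So the
highest and lowest exponents of $u$ in $\bar R$ differ by at least $L$. By Lemma \ref{l-degree} they
differ by less than $L$, a contradiction.
\end{proof}

\section{Summary}\label{s-summary}

We have proved the joint symmetry conjecture of Armstrong, Loehr and Warrington for the polynomials
$C_{r,s,a,b}(q,t)$, for every slope and every endpoint, and have lifted it to labelled paths. The red
dinv of Xin and Zhang, applied to a single long arrow, supplies the statistic that the trapezoid
requires. It vanishes identically when $\kappa<m+1$, which is the triangular range covered by the
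earlier shuffle theorems.

The proof uses neither those theorems nor the bijectivity of the sweep map, so it also gives an
independent proof of the symmetry of the ordinary and rational $q,t$-Catalan polynomials. It is
algebraic, and it does not produce an involution on trapezoidal paths that exchanges $\area$ and
$\dinv$.

\end{document}
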